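\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Cal}{Cal}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\textbf{On the sharp range of uniqueness of the generating Hamiltonian for continuous limits of flows}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in dimension $2n$, the $C^0$ limit of a sequence of Hamiltonian flows determines the limit of the generating Hamiltonians as soon as these converge in $L^1$ for the $n$-dimensional Hausdorff content, and that $n$ cannot be increased. For convergence in $W^{s,p}$, $p<\infty$, uniqueness holds if and only if $s\geq 1$ or $sp>n$. This extends the theorems of Viterbo and Buhovsky--Seyfaddini, which require uniform convergence in space.
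\end{abstract}

\section{Introduction}

Let $H_k(t,x)$ and $K_k(t,x)$, $t\in[0,1]$, be two sequences of smooth Hamiltonians on a closed connected symplectic manifold $(M,\omega)$ of dimension $2n$. Fix a Riemannian metric, and measure the distance between two flows by
$$\eps(H,K)=\max_{t\in[0,1],\,x\in M} d\big(\phi_H^t(x),\phi_K^t(x)\big).$$
Suppose that $\eps(H_k,K_k)\to0$, as happens when the two sequences of flows have the same $C^0$ limit, and that $H_k\to H$ and $K_k\to K$. How weak can the convergence of the Hamiltonians be, if we still want to conclude that $H=K$? Since functions of time do not affect the flow, Hamiltonians on $M$ are normalized by $\int_M H_t\,\omega^n=0$.

The uniqueness problem comes from the $C^0$ Hamiltonian dynamics of Oh and M\"uller \cite{OM}. Viterbo \cite{V06} solved it for uniform convergence, and Buhovsky and Seyfaddini \cite{BS} for convergence in $L^1([0,1],C^0(M))$. Local versions are in \cite{Oh,BS}, and Humili\`ere, Leclercq and Seyfaddini \cite{HLS1} replaced the $C^0$ distance between flows by the spectral distance. In all these results the Hamiltonians converge uniformly in space. On the other hand, uniqueness fails for $L^p$ convergence, $p<\infty$ (see \cite[Example 1.4 and Remark 1.5]{U2}). We locate the exact transition in two scales of norms lying between these extremes.

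For the first scale, let $h$ be a nondecreasing function on $(0,1]$ with $h(r)\geq r^{2n}$, and set
$$\|F\|_h=\inf\Big\{\sum_j c_jh(r_j)\ \Big|\ |F|\leq\sum_j c_j\mathbf 1_{B(x_j,r_j)},\ c_j\geq0,\ 0<r_j\leq1\Big\}.$$
We write $\|F\|_{(d)}$ when $h(r)=r^d$. Up to constants, this is the integral of $|F|$ with respect to the $d$-dimensional Hausdorff content (see \cite{Ad}). It is equivalent to the $C^0$ norm for $d=0$ and to the $L^1$ norm for $d=2n$. The second scale consists of the Sobolev--Slobodeckij spaces $W^{s,p}$, $s\geq0$, $p\geq1$. For $0<s<1$ and $p<\infty$,
$$\|F\|_{W^{s,p}}^p=\|F\|_{L^p}^p+\iint\frac{|F(x)-F(y)|^p}{d(x,y)^{2n+sp}}\,dx\,dy,$$
while $W^{s,\infty}$, $0<s\leq 1$, is the space of H\"older functions of exponent $s$.

Each of these norms dominates the $L^1$ norm. Hence a sequence of Hamiltonians which is Cauchy for $\int_0^1\|\cdot\|\,dt$ has a limit in $L^1([0,1]\times M)$. We say that \emph{uniqueness holds} for $\|\cdot\|$ if any two such Cauchy sequences with $\eps(H_k,K_k)\to0$ have the same limit. Thus \cite{BS} deals with $\|\cdot\|_{(0)}$.

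\begin{theorem}\label{content}
Uniqueness holds for $\|\cdot\|_{(n)}$.
\end{theorem}

In the Sobolev scale there is a quantitative statement, and a bound on the Hamiltonians replaces their convergence.

\begin{theorem}\label{sobolev}
Let $s>0$ and $1\leq p\leq\infty$.
\begin{enumerate}
\item[(i)] If $s\leq1$ and $sp>n$, there is a constant $C$ such that for all $H,K$ and all $t\in[0,1]$, with $\eps=\eps(H,K)$,
$$\Big\|\int_0^t(K_\tau-H_\tau)\,d\tau\Big\|_{L^p}\leq C\eps+C\eps^s\int_0^1\big(\|H_\tau\|_{W^{s,p}}+\|K_\tau\|_{W^{s,p}}\big)\,d\tau .$$
\item[(ii)] Assume $sp>n$ or $s\geq1$. If $H_k$ and $K_k$ are bounded in $L^1([0,1],W^{s,p})$ and $\eps(H_k,K_k)\to0$, then $K_k-H_k\to0$ in the sense of distributions.
\end{enumerate}
\end{theorem}

In all remaining cases, the two limits are unrelated.

\begin{theorem}\label{flexible}
Let $\|\cdot\|$ be either $\|\cdot\|_h$ with $\liminf_{r\to0}h(r)/r^n=0$, or the $W^{s,p}$ norm with $0\leq s<1$, $p<\infty$ and $sp\leq n$. For any smooth Hamiltonians $H$ and $K$, there are smooth Hamiltonians $H_k$ such that
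$$\max_t\|H_k(t,\cdot)-H(t,\cdot)\|\to0\qquad\text{and}\qquad\eps(H_k,K)\to0 .$$
\end{theorem}

\begin{remark}
a) The critical dimension is that of the Lagrangian submanifolds. The Sobolev embedding in $C^0$ requires $sp>2n$, so the limits in Theorems \ref{content} and \ref{sobolev} may be unbounded and discontinuous. We do not assume that the flows converge.

b) The exponent of $\eps^s$ in Theorem \ref{sobolev} is optimal. Let $b\neq0$ be smooth, of mean zero, and supported in the open unit cube. In a Darboux chart take $H(z)=\eps^s\sum_v b((z-v)/\eps)$, where $v$ runs over the points of $\eps\Z^{2n}$ in a fixed ball. Then $H$ is bounded in $W^{s,p}$, its flow moves points by $O(\eps)$, and $\|H\|_{L^p}$ is of order $\eps^s$.

c) By smoothing, Theorem \ref{content} extends to the $C^{1,1}$ Hamiltonians of \cite{V06}. Its proof is also local. Suppose that $M$ is arbitrary, that the Hamiltonians converge on a connected open set, and that the maps $\phi_{K_k}^t(\phi_{H_k}^t)^{-1}$ and their inverses tend to the identity there, uniformly in $t$. Then $H-K$ depends only on $t$ on this set.
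\end{remark}

To a norm $\|\cdot\|$ is associated the geodesic distance to the identity on $\Ham(M,\omega)$,
$$\nu(\phi)=\inf\Big\{\int_0^1\|H_t\|\,dt\ \Big|\ \phi_H^1=\phi\Big\}.$$
Its behaviour changes at the same threshold.

\begin{Cor}\label{range}
Let $\|\cdot\|$ be $\|\cdot\|_h$, respectively the $W^{s,p}$ norm with $p<\infty$. The following are equivalent:
\begin{enumerate}
\item[(i)] uniqueness holds for $\|\cdot\|$;
\item[(ii)] $\liminf_{r\to0}h(r)/r^n>0$, respectively $s\geq1$ or $sp>n$;
\item[(iii)] $\nu(\phi)>0$ for all $\phi\neq\Id$.
\end{enumerate}
When they fail, $\nu$ vanishes identically.
\end{Cor}

\begin{proof}[Proof that (i) and (ii) are equivalent, assuming the theorems]
If (ii) holds, then either $\|\cdot\|_{(n)}\leq C\|\cdot\|_h$ and Theorem \ref{content} applies, or Theorem \ref{sobolev}(ii) applies. If (ii) fails, use Theorem \ref{flexible} with $H\neq0$ and $K=0$.
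\end{proof}

The assertions about $\nu$ are proved in Section \ref{proofs}. For $p=2$ and $s\leq1/2$, the vanishing of $\nu$ is due to Bauer, Harms and Preston \cite{BHP}, who left the range $1/2<s<1$ open (their index, which refers to vector fields, is our $s-1$). The corollary shows that in this range $\nu$ is nondegenerate on surfaces and vanishes in all higher dimensions.

\section{On $C^0$-close flows and small Lagrangian tori}

We use coordinates $z=q+i\xi$ on $\C^n=\R^{2n}$, with $\omega=\sum dq_j\wedge d\xi_j$ and $\omega(X_H,\cdot)=dH$. Consider the Lagrangian torus
$$T_r=\{y\in\C^n\mid |y_j-r|=r\text{ for all }j\},$$
which passes through the origin, and let $V_r$ be its open $r$-neighbourhood. For a function $F$ on a Darboux chart we set
$$\osc_rF(z)=\max_{z+T_r}F-\min_{z+T_r}F .$$
All our uniqueness statements come from the following estimate, in which $M$ need not be closed and the Hamiltonians need not be normalized.

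\begin{proposition}\label{key}
Let $\Omega\subset M$ be a Darboux chart, identified with an open subset of $\C^n$, and let $B$ be an open ball with $B+V_r\subset\Omega$. Let $H,K$ be Hamiltonians with flows defined for $t\in[0,1]$, and $\theta^t=\phi_K^t(\phi_H^t)^{-1}$. Assume that for some $\eps\leq r/4$, all $t$ and all $w\in B+V_r$, the points $\theta^t(w)$ and $(\theta^t)^{-1}(w)$ lie in $\Omega$, at Euclidean distance at most $\eps$ from $w$. Then there is an $\eps$-Lipschitz function $a:B\to\R$ such that, for all $z\in B$,
$$\Big|\int_0^1(K_t-H_t)(z)\,dt-a(z)\Big|\leq\int_0^1\big(\osc_rH_t(z)+\osc_rK_t(z)\big)\,dt .$$
\end{proposition}

On the closed manifold $M$, fix a cover by open balls $B_1,\dots,B_m$, each relatively compact in a Darboux chart. Choose $r_0\leq1$ so that $B_i+V_r$ stays in a fixed compact subset of this chart for $r\leq r_0$, and put
$$O_{r,p}(F)=\sum_i\|\osc_rF\|_{L^p(B_i)} .$$
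This is a seminorm in $F$.

\begin{Cor}\label{global}
There are constants $C_0,C$ such that for all normalized $H,K$ and all $0<r\leq r_0$ with $C_0\,\eps(H,K)\leq r$, and all $t\in[0,1]$,
$$\Big\|\int_0^t(K_\tau-H_\tau)\,d\tau\Big\|_{L^p}\leq C\eps(H,K)+C\int_0^1\big(O_{r,p}(H_\tau)+O_{r,p}(K_\tau)\big)\,d\tau .$$
\end{Cor}

\begin{remark}
The fact that certain energy estimates only involve the restriction of the Hamiltonian to a Lagrangian is the basis of the coisotropic rigidity theorem of \cite{HLS2}; see also \cite{U1}. Bounds on spectral invariants by the $C^0$ distance go back to \cite{V92} (see also \cite{Se}), and averaging over translations is used in \cite{BS}. Here we let one small torus move by translation, and regard its spectral invariant as a function of its position.
\end{remark}

We need the Lagrangian spectral invariant of the fundamental class, introduced by Viterbo \cite{V92} and Oh, in the form established by Monzner, Vichery and Zapolsky \cite[Sections 2.1 and 2.5]{MVZ}.

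\begin{lemma}[\cite{MVZ}]\label{spectral}
Let $N$ be the zero section of $T^*\T^n$. There is a real function $\ell$ on the group of compactly supported Hamiltonian diffeomorphisms of $T^*\T^n$ such that $\ell(\phi\psi)\leq\ell(\phi)+\ell(\psi)$ and, for every compactly supported Hamiltonian $F$,
\begin{equation}\label{control}
\int_0^1\min_NF_t\,dt\leq\ell(\phi_F^1)\leq\int_0^1\max_NF_t\,dt .
\end{equation}
\end{lemma}

Inequality \eqref{control} is often stated with bounds on $F|_N$ that are independent of $t$. The two forms are equivalent. Indeed, if $\int_0^1c(t)\,dt=0$ and the cutoff $\beta$ equals $1$ near $N$ and near the support of $F$, then $F+c(t)\beta$ and $F$ have the same time-one map.

\begin{proof}[Proof of the proposition]
The set $V_r$ avoids the hyperplanes $\{y_j=r\}$. Action-angle coordinates therefore identify it with an open subset of $T^*\T^n$, and $T_r$ with the zero section. Fix $\chi\in C_c^\infty(V_r)$ equal to $1$ on the $3r/4$-neighbourhood of $T_r$. For $z\in B$ and a Hamiltonian $F$ on $M$, set
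$$F^z_t(y)=\chi(y)F_t(z+y),$$
extended by zero to $T^*\T^n$. The isotopy $\theta^t$ is generated by $G_t=K_t-H_t\circ(\theta^t)^{-1}$. Let $\theta_z^t$ be the flow of $G^z$, and define
$$a(z)=\ell(\theta_z^1).$$
For $y\in T_r$ and $t\in[0,1]$, the trajectory $\tau\mapsto\theta^\tau(\theta^t)^{-1}(z+y)$ stays within $2\eps\leq r/2$ of $z+y$. It does not see the cutoff, so
\begin{equation}\label{traj}
z+\theta_z^\tau(\theta_z^t)^{-1}(y)=\theta^\tau(\theta^t)^{-1}(z+y)\qquad(y\in T_r,\ \ t,\tau\in[0,1]).
\end{equation}

We first compare $a$ with the Hamiltonians. The isotopy $\psi^t=\theta_z^t\phi_{H^z}^t$ is generated by $G^z_t+H^z_t\circ(\theta_z^t)^{-1}$. By \eqref{traj}, the value of this function at $y\in T_r$ is $K_t(z+y)$. The triangle inequality gives
$$\ell(\psi^1)-\ell(\phi^1_{H^z})\leq a(z)\leq\ell(\psi^1)+\ell\big((\phi^1_{H^z})^{-1}\big).$$
Since $(\phi^1_{H^z})^{-1}$ is the time-one map of $-H^z_{1-t}$, inequality \eqref{control} yields
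$$\int_0^1\Big(\min_{z+T_r}K_t-\max_{z+T_r}H_t\Big)dt\leq a(z)\leq\int_0^1\Big(\max_{z+T_r}K_t-\min_{z+T_r}H_t\Big)dt .$$
As $z\in z+T_r$, the number $\int_0^1(K_t-H_t)(z)\,dt$ lies in the same interval. The length of this interval is the required bound.

It remains to show that $a$ is $\eps$-Lipschitz. Let $z_\lambda=z+\lambda v$, $\lambda\in[0,1]$, be a segment in $B$. By variation of constants, the isotopy $\lambda\mapsto\theta^1_{z_\lambda}(\theta^1_z)^{-1}$ is generated by the compactly supported Hamiltonian
$$F_\lambda(y)=\int_0^1\big(\partial_\lambda G_t^{z_\lambda}\big)(y(t))\,dt,\qquad y(t)=\theta^t_{z_\lambda}(\theta^1_{z_\lambda})^{-1}(y).$$
Let $y\in T_r$. By \eqref{traj}, the curve $z_\lambda+y(t)$ is a trajectory of $G$, and $\chi=1$ along $y(t)$. Hence the integrand is $dG_t(z_\lambda+y(t))\,v=\omega(\dot y(t),v)$, and
$$|F_\lambda(y)|=|\omega(y(1)-y(0),v)|\leq\eps|v| .$$
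By Lemma \ref{spectral}, $a(z+v)-a(z)\leq\ell\big(\theta^1_{z+v}(\theta^1_z)^{-1}\big)\leq\eps|v|$. Exchanging the ends of the segment finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
Replacing $H_\tau,K_\tau$ by $tH_{t\tau},tK_{t\tau}$, we may assume $t=1$. Let $D=\int_0^1(K_\tau-H_\tau)\,d\tau$, and let $E$ be the right-hand side of the inequality, taken with $C=1$. The maps $(\theta^\tau)^{\pm1}$ move points by at most $\eps(H,K)$. So if $C_0$ is large, the proposition applies on each $B_i$ with $\eps$ a fixed multiple of $\eps(H,K)$. By Minkowski's inequality there are numbers $c_i$ with $\|D-c_i\|_{L^p(B_i)}\leq CE$. It follows that $|c_i-c_j|\leq CE$ whenever $B_i$ meets $B_j$. Since $M$ is connected, $\|D-c_1\|_{L^p(M)}\leq CE$. Finally $|c_1|\leq CE$, because $D$ has mean zero.
\end{proof}

\section{On displacing an open set with small norm}

In this section $\|\cdot\|$ is one of the norms of Theorem \ref{flexible}, defined on $\R^{2n}$ by the same formula. For an open ball $B$, let $\Ham_c(B)$ be the group of time-one maps of Hamiltonians compactly supported in $B$. Recall the Calabi homomorphism $\Cal(\phi_F^1)=\int_0^1\int_BF_t\,\omega^n\,dt$. Its kernel is simple, by a theorem of Banyaga \cite[Th\'eor\`eme II.6.2]{Ba}.

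\begin{proposition}\label{cheap}
Let $\phi\in\Ham_c(B)$ satisfy $\Cal(\phi)=0$, and let $\eta>0$. Then $\phi=\phi_F^1$ for a Hamiltonian $F$ which is compactly supported in $B$, vanishes for $t$ near $0$ and $1$, and satisfies $\max_t\|F_t\|<\eta$.
\end{proposition}

\begin{remark}
The reduction to a displacement problem, and the idea of cutting off a Hamiltonian near a thin moving set, are due to Eliashberg and Polterovich \cite{EP}. The reduction was adapted to non-invariant norms by Shelukhin and in \cite{BHP}. The scheme of first making a set thin and then transporting it is modelled on the work of Jerrard and Maor \cite{JM1,JM2} on the full diffeomorphism group. As we cannot compress volume, we instead expel from a fixed window everything except a neighbourhood of finitely many Lagrangian planes.
\end{remark}

We begin with the three properties of the norm that we shall use.

\begin{lemma}\label{norms}
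For functions supported in a fixed ball, the following hold.
\begin{enumerate}
\item[(a)] For some $\alpha\in(0,1)$, we have $\|F\|\leq C\|F\|_{C^0}^{1-\alpha}\|F\|_{C^1}^\alpha$.
\item[(b)] For a diffeomorphism $\psi$, we have $\|F\circ\psi\|\leq C\|F\|$, where $C$ depends only on the Lipschitz constants of $\psi^{\pm1}$.
\item[(c)] Let $w\in C_c^\infty(\R^n)$ and let $P\subset\R^n$ be finite. There are functions $\chi\in C_c^\infty(\R^n)$, equal to $1$ near $P$ and supported arbitrarily close to $P$, for which $\|w(q)\chi(\xi)\|$ is arbitrarily small.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the norm $\|\cdot\|_h$ is dominated by the $C^0$ norm, and the $W^{s,p}$ norm by the $C^\alpha$ norm for $s<\alpha<1$. Property (b) is a change of variables for $W^{s,p}$. For $\|\cdot\|_h$, it holds because the preimage of a ball is covered by a bounded number of balls of the same radius.

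For (c), take $\chi_0\in C_c^\infty(\R^n)$ equal to $1$ near $0$, and let $\chi_\rho(\xi)=\sum_{\pi\in P}\chi_0((\xi-\pi)/\rho)$ for small $\rho$. The support of $w\chi_\rho$ is covered by $O(\rho^{-n})$ balls of radius $\rho$. Thus $\|w\chi_\rho\|_h\leq Ch(\rho)/\rho^n$, which settles the first case. In the Sobolev case we have
$$\|w(q)\chi(\xi)\|_{W^{s,p}(\R^{2n})}\leq C_w\|\chi\|_{W^{s,p}(\R^n)} .$$
This is clear for $s=0$. For $s>0$, write the increment of $w\chi$ as $w(q)(\chi(\xi)-\chi(\xi'))+\chi(\xi')(w(q)-w(q'))$, and integrate the kernel over $q'$ in the first term and over $\xi$ in the second. Now $\|\chi_\rho\|_{W^{s,p}(\R^n)}=O(\rho^{n/p-s})$, which is enough if $sp<n$. If $sp=n$, then $p>1$ since $s<1$, and $W^{s,p}$ is reflexive. The $\chi_\rho$ are bounded in this space and tend to $0$ in $L^p$, hence they tend to $0$ weakly. By Mazur's lemma, suitable convex combinations of them tend to $0$ in norm. These combinations are still equal to $1$ near $P$.
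\end{proof}

For $\phi\in\Ham_c(B)$, let $\nu_B(\phi)$ be the infimum of $\int\|F_t\|\,dt$ over the Hamiltonians compactly supported in $B$ that generate $\phi$. The time interval is irrelevant. Concatenation, time reversal and property (b) give
\begin{equation}\label{group}
\begin{gathered}
\nu_B(\phi\psi)\leq\nu_B(\phi)+\nu_B(\psi),\qquad\nu_B(\phi^{-1})=\nu_B(\phi),\\
\nu_B(\psi\phi\psi^{-1})\leq C_\psi\,\nu_B(\phi).
\end{gathered}
\end{equation}

\begin{lemma}\label{displace}
Let $U=(2,3)^n\times(0,1)^n$, in the coordinates $(q,\xi)$. If $B$ is a large enough ball centred at the origin, then $U$ is displaced by elements of $\Ham_c(B)$ with arbitrarily small $\nu_B$.
\end{lemma}

\begin{proof}
Fix $w\in C_c^\infty((1,4)^n)$ with $w(q)=2q_1$ on $[2,3]^n$, and set
$$A=3+\max|dw|,\qquad W=[1,4]^n\times[-A,A]^n .$$
Then $U\subset W$. Fix a compactly supported $\beta$ equal to $1$ near
$$Q=[0,4e^2]^n\times[-A-1,A+1]^n,$$
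and let $B$ contain its support. Below, $r$ and $\delta$ are parameters in $(0,1/2)$, and the constants do not depend on them.

\medskip\noindent\emph{Step 1: emptying the window $W$.}
Let $\kappa$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1/2,\infty)$. For $t\in[0,2]$ put
$$\lambda(t)=\tfrac12-e^{-t}\big(\tfrac12-\delta\big),\qquad\text{so that}\quad\max(\delta,t/8)\leq\lambda(t)<\tfrac12 .$$
Let $\sigma_t$ be the $1$-periodic function given by
$$\sigma_t(u)=u\,\kappa\Big(\frac{1/2-|u|}{\lambda(t)}\Big)\qquad\text{for }|u|\leq\tfrac12 .$$
It is smooth in $(t,u)$ and satisfies
\begin{equation}\label{sigma}
\begin{gathered}
|\sigma_t|\leq\tfrac12,\qquad-C/t\leq\sigma_t'\leq1,\\
\sigma_t(u)=u\ \text{ on a neighbourhood of }\ \big\{|u|\leq e^{-t}(\tfrac12-\delta)\big\}.
\end{gathered}
\end{equation}
Let $f$ be the time-two map of
$$F_t(q,\xi)=\beta(q,\xi)\sum_{j=1}^nq_j\,r\,\sigma_t(\xi_j/r).$$
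We have $\|F_t\|_{C^0}\leq Cr$ and $\|F_t\|_{C^1}\leq C/t$. By property (a),
\begin{equation}\label{costf}
\nu_B(f)\leq Cr^{1-\alpha}\int_0^2t^{-\alpha}\,dt\leq C'r^{1-\alpha},
\end{equation}
and it is essential that this bound is uniform in $\delta$.

On $Q$ the equations of motion are
$$\dot q_j=q_j\,\sigma_t'(\xi_j/r),\qquad\dot\xi_j=-r\,\sigma_t(\xi_j/r).$$
Consider a trajectory starting at $(q,\xi)\in W$. By \eqref{sigma}, each $\xi_j$ moves by at most $r$, and $0<q_j(t)\leq4e^t$. So the trajectory stays in $Q$. Suppose that $|\xi_j/r-l|\leq\frac12-\delta$ for some index $j$ and some integer $l$. Then \eqref{sigma} shows that
$$\xi_j(t)/r-l=e^{-t}(\xi_j/r-l),\qquad q_j(t)=e^tq_j .$$
In particular $q_j(2)\geq e^2>3$, and $f(q,\xi)\notin U$.

Consequently, if $(q,\xi)\in W\cap f^{-1}(U)$, then each $\xi_j$ lies in $(-r,1+r)$ and within $r\delta$ of $r\Z+r/2$. Thus $\xi_1<2$, and $\xi$ is within distance $\sqrt n\,\delta$ of the finite set
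$$P=[-1,2]^n\cap(r\Z+r/2)^n ,$$
which does not depend on $\delta$.

\medskip\noindent\emph{Step 2: moving what is left.}
Let $\chi$ be given by property (c) for $w$ and $P$, with support in $(-3,3)^n$. Let $g$ be the time-one map of
$$G_t(q,\xi)=w(q)\,\chi(\xi+t\,dw(q)).$$
This Hamiltonian is supported in $W$. It is the composition of $w\chi$ with a fixed family of shears, so by property (b),
\begin{equation}\label{costg}
\nu_B(g)\leq C\|w\chi\| .
\end{equation}
If $\chi=1$ near $\xi$, then $t\mapsto(q,\xi-t\,dw(q))$ is a trajectory of $G$.

We now choose $r$ so that \eqref{costf} is small, then $\chi$ so that \eqref{costg} is small, and finally $\delta$ so that $\chi=1$ near the closed $\sqrt n\,\delta$-neighbourhood of $P$. Let $(q,\xi)\in f^{-1}(U)$. If this point is outside $W$, it is fixed by $g$ and is not in $U$. If it is in $W$, its image by $g$ is $(q,\xi-dw(q))$. This is not in $U$ either, since for $q\in(2,3)^n$ its first momentum coordinate is $\xi_1-2<0$. Hence $gf^{-1}(U)\cap U=\emptyset$, and $\nu_B(gf^{-1})$ is as small as we wish.
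\end{proof}

\begin{proof}[Proof of the proposition]
By property (b), conjugation by a translation or a dilation changes $\nu_B$ by a bounded factor. So we may take $B$ as in Lemma \ref{displace}. By \eqref{group}, the set $\{\nu_B=0\}$ is a normal subgroup of $\Ham_c(B)$.

Let $a,b$ be non-commuting Hamiltonian diffeomorphisms compactly supported in $U$, and let $f$ displace $U$. Put $c=[a,f]=a\cdot fa^{-1}f^{-1}$. The second factor is supported in $f(U)$ and commutes with $b$, so $[a,b]=[c,b]$. By \eqref{group},
$$\nu_B([a,b])\leq(1+C_b)\,\nu_B(c)\leq(1+C_b)(1+C_a)\,\nu_B(f).$$
Lemma \ref{displace} gives $\nu_B([a,b])=0$. Thus $\{\nu_B=0\}$ meets the simple group $\ker\Cal$ nontrivially, and therefore contains it.

So $\phi=\phi_F^1$ with $\int_0^1\|F_t\|\,dt<\eta/2$, and it remains to reparametrize. Choose a smooth function $\mu(t)>\|F_t\|$ with $I=\int_0^1\mu<\eta/2$. Choose a smooth $\zeta$ equal to $0$ near $0$ and to $1$ near $1$, with $0\leq\zeta'\leq2$. Define $\tau(t)$ by $\int_0^{\tau(t)}\mu=I\zeta(t)$. Then $\tau'(t)F_{\tau(t)}$ has time-one map $\phi$, and its norm is at most $I\zeta'(t)<\eta$.
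\end{proof}

\section{Proof of the theorems}\label{proofs}

The dimension $n$ enters the uniqueness theorems through the following lemma.

\begin{lemma}\label{trace}
Uniformly in $r\leq r_0$, smooth functions $F$ on $M$ satisfy
\begin{enumerate}
\item[(a)] $O_{r,1}(F)\leq C\|F\|_{(n)}$;
\item[(b)] $O_{r,p}(F)\leq Cr^s\|F\|_{W^{s,p}}$, if $0<s\leq1$ and $sp>n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\rho\leq1$, the torus $T_r$ is covered by $C\rho^{-n}$ balls of radius $\rho$. Hence the points $z\in B_i$ for which $z+T_r$ meets a given ball of radius $\rho$ form a set of volume at most $C\rho^n$. If $|F|\leq\sum c_j\mathbf 1_{B(x_j,r_j)}$, it follows that
$$\int_{B_i}\osc_rF\leq2\int_{B_i}\max_{z+T_r}|F|\,dz\leq C\sum_jc_jr_j^n .$$

(b) After multiplication by a fixed cutoff, $F$ is a function on $\R^{2n}$. We use two standard facts (see \cite{Tr}). The first is
$$\|F(\cdot+v)-F\|_{L^p}\leq C|v|^s\|F\|_{W^{s,p}},$$
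which already proves (b) for $p=\infty$. For $p<\infty$, choose $\sigma$ with $n/p<\sigma<s$. The second fact is Morrey's inequality on the $n$-dimensional manifold $T_1$:
$$(\max u-\min u)^p\leq C\iint_{T_1\times T_1}\frac{|u(y)-u(y')|^p}{|y-y'|^{n+\sigma p}}\,dy\,dy' .$$
Apply it to $u(y)=F(z+ry)$ and integrate over $z$. By the first fact,
$$\|\osc_rF\|_{L^p}^p\leq Cr^{sp}\|F\|_{W^{s,p}}^p\iint_{T_1\times T_1}|y-y'|^{(s-\sigma)p-n}\,dy\,dy',$$
and the last integral is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{content}]
Let $H,K$ be the limits of the two sequences, and let $\eta>0$. Choose $l$ such that, for $k\geq l$, the distances from $H_k$ to $H_l$ and from $K_k$ to $K_l$ in the norm $\int_0^1\|\cdot\|_{(n)}\,dt$ are at most $\eta$. Since $H_l$ and $K_l$ are smooth, Lemma \ref{trace}(a) gives
$$\int_0^1\big(O_{r,1}(H_k(\tau,\cdot))+O_{r,1}(K_k(\tau,\cdot))\big)\,d\tau\leq C\eta+C_l\,r\qquad(k\geq l).$$
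For fixed $r$, Corollary \ref{global} applies for all large $k$. In the limit,
$$\Big\|\int_0^t(K_\tau-H_\tau)\,d\tau\Big\|_{L^1}\leq C(\eta+C_l\,r).$$
Let $r\to0$, and then $\eta\to0$. The integral vanishes for every $t$, so $H=K$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sobolev}]
Part (i) is trivial if $\eps=0$, and also if $C_0\eps>r_0$, since $\|\cdot\|_{L^p}\leq C\|\cdot\|_{W^{s,p}}$. Otherwise it follows from Corollary \ref{global} and Lemma \ref{trace}(b) with $r=C_0\eps$.

For $s<1$, part (ii) follows from (i) by differentiating in $t$. For $s\geq1$, the Hamiltonians are bounded in $L^1([0,1],W^{1,1})$, and there is a direct argument. Given $H,K$ with $\eps=\eps(H,K)$, and $f,g\in C^\infty(M)$, put
$$I(t)=\int_M(f\circ\phi_K^t)(g\circ\phi_H^t)\,\omega^n .$$
Since the flows preserve volume, $I(t)-I(0)=O(\eps)$. With $\theta^t=\phi_K^t(\phi_H^t)^{-1}$, we have
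\begin{align*}
I'(t)&=\int_M\Big[\big(g\circ(\theta^t)^{-1}\big)\,df(X_{K_t})+(f\circ\theta^t)\,dg(X_{H_t})\Big]\omega^n\\
&=\int_Mg\,df(X_{K_t}-X_{H_t})\,\omega^n+O\big(\eps\|dH_t\|_{L^1}+\eps\|dK_t\|_{L^1}\big),
\end{align*}
where we used that $X_{H_t}$ is divergence free. Now let $D_k^t=\int_0^t(K_k-H_k)\,d\tau$. Integrating in time, we get $\int_Mg\,df(X_{D_k^t})\,\omega^n\to0$, uniformly in $t$. Every smooth one-form is a finite sum of forms $g\,df$, so $dD_k^t\to0$ as distributions. As $D_k^t$ has mean zero, $D_k^t\to0$ as distributions, uniformly in $t$. Differentiating in $t$ gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{flexible}]
Let $E$ be the normalized Hamiltonian generating $(\phi_H^t)^{-1}\phi_K^t$. It is enough to find, for each $\eta>0$, a smooth $F$ with
$$\max_t\|F_t\|<\eta\qquad\text{and}\qquad\eps(F,E)<2\eta .$$
Indeed, subtracting the mean of $F_t$ multiplies the first bound by at most a constant, so we may normalize $F$. Then $H_t+F_t\circ(\phi_H^t)^{-1}$ is normalized and within $C\eta$ of $H_t$, and its flow $\phi_H^t\phi_F^t$ is within $C\eta$ of $\phi_K^t$. Here $C$ depends only on $H$.

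Cover $M$ by open balls $U_1,\dots,U_m$ of diameter less than $\eta$, each relatively compact in a Darboux chart. For functions supported in $U_i$, the norms on $M$ and on $\R^{2n}$ are equivalent. Write $E=\sum_iE^i$, where $E^i$ is compactly supported in $U_i$ and has mean zero at each time. To do so, use a partition of unity, and then transfer the means from one ball to the next by bump functions supported in the overlaps. This is possible because $M$ is connected and the means add up to zero.

Divide $[0,1]$ into $N$ equal intervals $I_j$, and each $I_j$ into $m$ equal subintervals. On the $i$-th subinterval of $I_j$, run the flow of $E^i|_{I_j}$ at $m$ times its speed. By the Lie--Trotter formula, the resulting piecewise smooth isotopy $\psi^t$ is uniformly within $\eta$ of $\phi_E^t$ when $N$ is large.

Let $[t_0,t_1]$ be one of the subintervals, and $U_i$ the corresponding ball. The map $\psi^{t_1}(\psi^{t_0})^{-1}$ belongs to $\Ham_c(U_i)$ and has zero Calabi invariant. By Proposition \ref{cheap} and a rescaling of time, it is generated over $[t_0,t_1]$ by a Hamiltonian which is supported in $U_i$, vanishes near $t_0$ and $t_1$, and has norm less than $\eta$ at all times. These Hamiltonians fit together into a smooth $F$, and $\phi_F^t=\psi^t$ at all subdivision points. For $t\in[t_0,t_1]$, both $\phi_F^t$ and $\psi^t$ are obtained by composing $\psi^{t_0}$ on the left with a map supported in $U_i$. They are therefore within $\eta$ of each other, and $\eps(F,E)<2\eta$.
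\end{proof}

\begin{proof}[End of the proof of Corollary \ref{range}]
Suppose that (ii) fails. As in \eqref{group}, the set $\{\nu=0\}$ is a normal subgroup of $\Ham(M,\omega)$. It is nontrivial by Proposition \ref{cheap}. Since $\Ham(M,\omega)$ is simple \cite{Ba}, we get $\nu\equiv0$.

Suppose that (ii) holds, and let $\phi=\phi_H^1\neq\Id$. If the norm is $W^{s,p}$ with $s\geq1$, it suffices to note that
$$\int_Md(x,\phi(x))\,\omega^n\leq C\int_0^1\|dH_t\|_{L^1}\,dt .$$
In the other cases, choose a small ball $B$ inside some $B_i$, and a small $r$, such that $\phi$ displaces $B+T_r$. The tori $z+T_r$, $z\in B$, are Hamiltonian isotopic to each other, so they have the same Hofer displacement energy $e$. By Chekanov's theorem \cite{Ch}, a closed Lagrangian in a closed symplectic manifold has positive displacement energy, so $e>0$. Usher showed that if $\phi_H^1$ displaces a closed set $L$, then $\int_0^1(\max_LH_t-\min_LH_t)\,dt$ is at least the displacement energy of $L$ \cite[Corollary 1.6]{U1}. Integrating this over $z\in B$ and using Lemma \ref{trace}, we obtain
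$$e\vol(B)\leq\int_0^1O_{r,1}(H_t)\,dt\leq C\int_0^1\|H_t\|\,dt .$$
Hence $\nu(\phi)>0$.
\end{proof}

\begin{remark}
The Hamiltonians constructed for Theorem \ref{flexible} depend on time, even when $H$ and $K$ do not. We do not know whether the threshold is the same for sequences of autonomous Hamiltonians when $n\geq2$.
\end{remark}

\begin{remark}
The proof of Proposition \ref{key} uses $C^0$-closeness to stay in a neighbourhood of the torus. We leave open whether Theorem \ref{content} remains true when the flows are only close for the spectral distance, as in \cite{HLS1}.
\end{remark}

\end{document}
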